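# Eddy current brakes with magnetic saturation and rotors of arbitrary shape: global well-posedness and exponential stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Krhač, Reis and Wierzba proved global existence and uniqueness for a three-dimensional eddy current brake with linear materials and an axisymmetric disk. We remove both restrictions, keeping finite-energy data and the same class of inputs. We prove global existence, uniqueness, the energy equality and continuous dependence. When the magnetic material law does not depend on the rotor angle, we also give a criterion under which a constant coil current stops the rotor exponentially fast from any initial speed. The criterion is sharp for axisymmetric and for non-magnetic rotors.

## 1. Introduction

**Previous results.** The best result I know for the coupled three-dimensional problem is the main theorem of [1, §5]. It gives a unique global weak solution, satisfying the energy balance, for finite-energy data, $L^2$ coil currents and $L^1$ external torques. It assumes a linear law $H=\nu B$ and an axisymmetric disk. Non-axisymmetric disks are modelled in [1, §6.2], where well-posedness is left open.

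Nonlinear materials without motion are treated in [2,3]. For prescribed motion, there are results in two dimensions [4,5,6], in axial symmetry [7], and in three dimensions for non-magnetic conductors [8,9]. A two-dimensional coupled damper is analysed in [10].

**What is new.**

1. Theorem 1 extends the theorem of [1], with no additional hypothesis, to every strongly monotone Lipschitz $B$–$H$ law that has a potential. This includes saturation, anisotropy and permanent magnets.
2. It covers rotors of any Lipschitz shape. It settles the problem of [1, §6.2] when $\nu$ is $C^2$ near the swept region, for example for slotted copper or aluminium disks. It also covers rotors carrying discontinuous, saturating magnetic material.
3. Theorem 2 proves that the brake stops, and identifies the obstruction when it does not.

**Method.** The contraction argument of [1] needs $\operatorname{curl}H$ to depend Lipschitz continuously on the data in $L^2$. Monotonicity gives no such estimate for a nonlinear law, yet the Lorentz torque contains $\operatorname{curl}H$. We estimate the difference of two currents in $H^{-1/2}$ in time and show that $B$ lies in $H^{1/2}$ in time. These two bounds control the torque.

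The use of half time derivatives goes back to Kaplan [11]. We also use ideas from Brezis's $H^{-1}$ method, the Alt–Luckhaus chain rule [12], and the perturbed-energy method of Haraux and Zuazua. Twisting the air gap to fix the geometry appears in [5] in two dimensions.

As in the theorem of [1], displacement currents are neglected.

## 2. Models and results

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with normal $n$, and write $L^2=L^2(\Omega;\mathbb R^3)$. Let $R_\theta$ be the rotation by $\theta$ about the axis $\mathbb Re$, with $|e|=1$, and put $w(x)=e\times x$.

The rotor conductor $D$ and the electromagnet $\Omega_e$ are disjoint Lipschitz open sets compactly contained in $\Omega$. The conductivity $\sigma$ on $D\cup\Omega_e$ is measurable, symmetric, bounded and uniformly positive definite. The coefficient $\zeta\ge0$ is Lipschitz on $\partial\Omega$, and the moment of inertia is $I>0$.

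The material law is $B=\nabla_HG(x,H)$. Here $G$ is measurable in $x$ and $C^1$ in $H$, with $G(x,0)=0$ and $\nabla_HG(\cdot,0)\in L^2$. We assume that $\nabla_HG(x,\cdot)$ is **Lipschitz and strongly monotone, uniformly in $x$**.

The equations are
$$
\partial_tB=-\operatorname{curl}E,\qquad B=\nabla_HG_\theta(x,H),\qquad \dot\theta=\omega,\qquad I\dot\omega=\Gamma+M,
$$
$$
\operatorname{curl}H=\begin{cases}\sigma_\theta(E+\omega\,w\times B)&\text{in }D_\theta,\\ \sigma E+j&\text{in }\Omega_e,\\0&\text{elsewhere,}\end{cases}
\qquad E\times n=-\zeta\,n\times(H\times n)\ \text{ on }\partial\Omega .
$$
We consider three models.

**(F) Fixed geometry.** Here $D_\theta=D$, $\sigma_\theta=\sigma$, $G_\theta=G$, and $\Gamma$ is the Lorentz torque
$$
\Gamma=\int_{D_\theta}w\cdot(\operatorname{curl}H\times B).\tag{1}
$$

In the other two models, $D_\theta=R_\theta D$. The conductivity is $\sigma_\theta(R_\theta x)=R_\theta\sigma(x)R_\theta^\top$ for $x\in D$, and $\sigma_\theta=\sigma$ on $\Omega_e$. The rotor turns without collision: there are rotation-invariant sets $S$ (compact) and $U$ (open) with
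$$
\overline D\subset S\subset U\Subset\Omega\setminus\overline{\Omega_e}.
$$
Fix a rotation-invariant $\eta\in C_c^\infty(U)$ equal to $1$ near $S$.

**(L) Moving conductor.** Here $G_\theta=G$, and $G=\frac12\mu(x)H\cdot H$ on $U$ with a symmetric matrix field $\mu\in C^2(\overline U)$. The torque is (1). For linear $G$ this is the model of [1, §6.2].

**(M) Moving magnetic rotor.** Here $G=\frac12\mu_0|H|^2$ in the air gap $U\setminus S$. The material in $S$ turns: $G_\theta(R_\theta x,R_\theta H)=G(x,H)$ for $x\in S$, and $G_\theta=G$ off $S$. The torque is the Maxwell stress torque
$$
\Gamma=-\mu_0\int_{U\setminus S}(H\cdot w)(H\cdot\nabla\eta).\tag{2}
$$
If $\operatorname{div}B=0$, the Maxwell stress is divergence free in the gap, so (2) does not depend on $\eta$. Section 6 shows that (2) equals (1) when $G_\theta$ is independent of $\theta$.

### Weak solutions

Let $\mathcal V$ be the completion of $\{H\in H(\operatorname{curl},\Omega):H\times n\in L^2(\partial\Omega)\}$ for the norm
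$$
\|H\|_{\mathcal V}^2=\|H\|^2+\|\operatorname{curl}H\|^2+\|\zeta^{1/2}H\times n\|^2_{L^2(\partial\Omega)}.
$$
As in [1, §3.3], $\mathcal V$ embeds in $H(\operatorname{curl},\Omega)$. Indeed, suppose $H_k\to0$ in $H(\operatorname{curl})$ and $\zeta^{1/2}H_k\times n\to g$. Testing the traces with $\zeta\psi$, for $\psi$ Lipschitz, gives $\zeta^{1/2}g=0$. Also $g=0$ where $\zeta=0$, so $g=0$.

Put $V_\theta=\{H\in\mathcal V:\operatorname{curl}H=0\text{ off }D_\theta\cup\Omega_e\}$, let $X_\theta$ be its closure in $L^2$, and set
$$
a_\theta(H,\varphi)=\int_{D_\theta\cup\Omega_e}\sigma_\theta^{-1}\operatorname{curl}H\cdot\operatorname{curl}\varphi+\int_{\partial\Omega}\zeta\,(H\times n)\cdot(\varphi\times n).
$$

The *data* are $\theta_0,\omega_0\in\mathbb R$, $H_0\in X_{\theta_0}$, $j\in L^2(0,T;L^2(\Omega_e)^3)$ and $M\in L^1(0,T)$. Write $B_0=\nabla_HG_{\theta_0}(\cdot,H_0)$. In (L) and (M) we require Gauss's law $\operatorname{div}B_0=0$.

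A *weak solution* is a pair $H\in L^\infty(0,T;L^2)\cap L^2(0,T;\mathcal V)$, $\theta\in W^{2,1}(0,T)$, with $H(t)\in V_{\theta(t)}$ a.e. It satisfies $\theta(0)=\theta_0$, $\omega(0)=\omega_0$, $I\dot\omega=\Gamma+M$, and
$$
\int_0^T\!\Big[-(B,\dot\varphi)+a_\theta(H,\varphi)-\omega\!\int_{D_\theta}\!(w\times B)\cdot\operatorname{curl}\varphi-\!\int_{\Omega_e}\!\sigma^{-1}j\cdot\operatorname{curl}\varphi\Big]dt=(B_0,\varphi(0))\tag{3}
$$
for all $\varphi\in H^1(0,T;L^2)\cap L^2(0,T;\mathcal V)$ with $\varphi(t)\in V_{\theta(t)}$ a.e. and $\varphi(T)=0$.

**Theorem 1.** *In each of the models (F), (L), (M), for every $T>0$ and all data, there is exactly one weak solution. It has the following properties.*

*(i) $H\in C([0,T];L^2)$ and $H(0)=H_0$. The energy $\mathcal E=\int_\Omega(B\cdot H-G_\theta(x,H))+\frac I2\omega^2$ is absolutely continuous, and*
$$
\dot{\mathcal E}+a_\theta(H,H)=\int_{\Omega_e}\sigma^{-1}j\cdot\operatorname{curl}H+M\omega .
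$$

*(ii) With $C$ independent of $T$ and of the data,*
$$
\sup_{[0,T]}(\|H\|^2+\omega^2)+\int_0^Ta_\theta(H,H)\,dt\le C\big(\|H_0\|^2+\omega_0^2+\|j\|_{L^2}^2+\|M\|_{L^1}^2\big).
$$

*(iii) The solution depends continuously on the data, with $H$ in $C([0,T];L^2)\cap L^2(0,T;\mathcal V)$ and $\theta$ in $C^1[0,T]$.*

A local Lipschitz estimate is given in (12).

**The theorem of [1] is a special case.** Take (F) with $G=\frac12\nu^{-1}H\cdot H$, $j=\chi i$ and $L=I\omega$, and recover $E$ from Ohm's law. The space $\nu V_B$ of [1] is the closure in $\mathcal V$ of the elements of $V_0$ with $L^2$ tangential trace. We check that it equals $V_0$.

By the regular decomposition [13], each $u\in H(\operatorname{curl},\Omega)$ admits $z\in H^1(\Omega)^3$ with $\operatorname{curl}z=\operatorname{curl}u$ and $\|z\|_{H^1}\le C\|u\|_{H(\operatorname{curl})}$. Given $H\in V_0$, choose $H_k\to H$ in $\mathcal V$ with $L^2$ traces, and let $z_k$ correspond to $H-H_k$. Then $H_k+z_k\in V_0$ has an $L^2$ trace and tends to $H$.

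### Braking

For the second theorem we make these assumptions:

- $G_\theta=G$ for all $\theta$, as is always the case in (F) and (L).
- Either $\zeta\equiv0$ or $\inf\zeta>0$.
- $M=0$, and $j$ is a constant closed current: $j=\operatorname{curl}H_s$ for some $H_s\in\mathcal V$ with $\zeta H_s\times n=0$.

Let $Z=\{k\in\mathcal V:\operatorname{curl}k=0,\ \zeta k\times n=0\}$, a closed subspace of $L^2$. The *magnetostatic field* $H_*$ is the unique minimizer of $\int G(x,H)-(B_0,H)$ over $H_s+Z$. Its flux density $B_*$ satisfies $B_*-B_0\perp Z$. Put $Q=\omega^2+\|H-H_*\|^2$.

**Theorem 2.**

*(a) Suppose there is no $\theta$ for which $w\times B_*$ is a gradient on $D_\theta$. Then there are $C,\gamma>0$, depending only on the device and on $H_*$, such that*
$$
Q(t)\le C\,Q(0)\,e^{CQ(0)-\gamma t}\qquad(t\ge0).
$$
*In particular, $\theta(t)$ converges to a finite stopping angle.*

*(b) Suppose $w\times B_*$ is a gradient on every $D_\theta$, and $\overline D\cap\overline{\Omega_e}=\emptyset$. Then $H\equiv H_*$ with any constant $\omega$ is a solution.*

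*(c) In (F), and in (L) with constant scalar $\mu$ on $U$, the field $w\times B_*$ is a gradient either on every $D_\theta$ or on none. In this case of (L), part (a) applies whenever $B_*$ is not axisymmetric on $\bigcup_\theta D_\theta$.*

## 3. An abstract system

Let $\mathsf H,Y$ be separable real Hilbert spaces. Let $K:V\subset\mathsf H\to Y$ be a closed linear operator, with the graph norm on $V$, and let $N:\mathsf H\to Y$ be bounded and linear. Let $P$ be the orthogonal projection onto the closure $X$ of $V$. We use the triple $V\subset X\subset V'$ and the adjoint $K^*:Y\to V'$.

**Hypothesis (G).** $\mathcal G\in C^1(\mathbb R\times\mathsf H)$ and $\mathcal G(\theta,0)=0$. The maps $\mathcal B=\nabla_H\mathcal G$ and $\mathcal T=\partial_\theta\mathcal G$ are Lipschitz on bounded sets. The map $\mathcal B(\theta,\cdot)$ is strongly monotone on $\mathsf H$, locally uniformly in $\theta$.

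With $B=\mathcal B(\theta,H)$, $b=PB$ and $\omega=\dot\theta$, consider
$$
\dot b+K^*KH=K^*(\omega NB+f),\qquad I\dot\omega=\mathcal T(\theta,H)-(NB,KH)+M.\tag{4}
$$
The data are $(H_0,\theta_0,\omega_0,f,M)\in X\times\mathbb R^2\times L^2(0,T;Y)\times L^1(0,T)$. A solution has
$$
H\in L^\infty(0,T;X)\cap L^2(0,T;V),\qquad b\in H^1(0,T;V'),\qquad\theta\in W^{2,1}(0,T),
$$
with $b(0)=P\mathcal B(\theta_0,H_0)$, $\theta(0)=\theta_0$ and $\omega(0)=\omega_0$.

**Theorem 3.** *Under (G), system (4) has a unique solution. It depends continuously on the data in $(C([0,T];X)\cap L^2(0,T;V))\times C^1[0,T]$.*

The proof occupies Sections 3–5. No compactness of $V\subset X$ is assumed.

Put $\mathcal W(\theta,H)=(B,H)-\mathcal G(\theta,H)$. Strong convexity gives $\mathcal W\ge c\|H\|^2$, locally uniformly in $\theta$. For two states in a bounded subset of $\mathbb R\times\mathsf H$,
$$
(B'-B,H'-H)\ge c\big(\|H'-H\|^2+\|B'-B\|^2\big)-C|\theta'-\theta|^2,\tag{5}
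$$
$$
\mathcal W'-\mathcal W\ge(H,B'-B)-\mathcal T(\theta,H)(\theta'-\theta)+c\|H'-H\|^2-C|\theta'-\theta|^2.\tag{6}
$$
Inequality (5) follows from (G) and Young's inequality. For (6), use the identity
$$
\mathcal W'-\mathcal W-(H,B'-B)=[\mathcal G(\theta,H)-\mathcal G(\theta',H)]+[\mathcal G(\theta',H)-\mathcal G(\theta',H')-(B',H-H')].
$$
Apply Taylor's formula to the first bracket and strong convexity to the second.

Minimizing $\mathcal G(\theta,\cdot)-(b,\cdot)$ over $X$ shows that $P\mathcal B(\theta,\cdot):X\to X$ is bijective. By (G), the inverse $H=\mathcal H(\theta,b)$ is bounded and Lipschitz on bounded sets.

**Lemma 4.** *Every solution has $H\in C([0,T];X)$ and $H(0)=H_0$. The energy $\mathcal E=\mathcal W+\frac I2\omega^2$ is absolutely continuous, and*
$$
\dot{\mathcal E}+\|KH\|^2=(f,KH)+M\omega,\tag{7}
$$
$$
\mathcal E(t)+\tfrac12\int_0^t\|KH\|^2\le2\mathcal E(0)+\|f\|_{L^2}^2+2I^{-1}\|M\|_{L^1}^2.\tag{8}
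$$

*Proof.* The function $b$ is continuous in $V'$ and essentially bounded in $X$. It is therefore bounded and weakly continuous in $X$. Define $H(t)=\mathcal H(\theta(t),b(t))$ for every $t$. By (6), for all $s,t$,
$$
\mathcal W(t)-\mathcal W(s)\ge(H(s),b(t)-b(s))-\mathcal T(s)(\theta(t)-\theta(s))+c\|H(t)-H(s)\|^2-C|t-s|^2.\tag{9}
$$
Take $t=s+r$, divide by $r$, and let $r\to0$ from each side. The difference quotients of $b$ converge in $L^2_{\rm loc}(0,T;V')$. Hence
$$
\dot{\mathcal W}=\langle\dot b,H\rangle-\omega\mathcal T
$$
in distributions. So $\mathcal W$ agrees with an absolutely continuous function $W$ on a set $A$ of full measure.

Fix $t\in[0,T]$. Interchange $s$ and $t$ in (9) and let $s\to t$ in $A$. This gives $W(t)\ge\mathcal W(t)$.

Since $H\in L^2(0,T;V)$ and $s\mapsto1/|t-s|$ is not integrable near $t$, there are $s_k\in A$ with $s_k\to t$ and $|t-s_k|\,\|H(s_k)\|_V^2\to0$. Also $\|b(t)-b(s_k)\|_{V'}\le C|t-s_k|^{1/2}$. Thus (9) gives $\mathcal W(t)\ge W(t)$.

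So $\mathcal W=W$ everywhere. Letting $t\to s$ in (9) now shows that $H$ is continuous.

Inserting (4) gives (7), because the coupling terms cancel. For (8), integrate (7) and use
$$
(f,KH)\le\tfrac12\|f\|^2+\tfrac12\|KH\|^2,\qquad \|M\|_{L^1}\sup|\omega|\le\tfrac12\sup\mathcal E+I^{-1}\|M\|_{L^1}^2.\qquad\square
$$

For data in a bounded set, (8) bounds $\omega$, hence $\theta$, hence $H$ and $B$, uniformly on $[0,T]$. It also bounds $H$ in $L^2(0,T;V)$, $\dot b$ in $L^2(0,T;V')$, and $I\dot\omega-M$ in $L^2(0,T)$. We call these the *a priori bounds*.

## 4. Half derivatives and uniqueness

For a Hilbert-space-valued $F\in L^2(\mathbb R)$, put $\Delta_rF(t)=F(t+r)-F(t)$ and
$$
[F]^2=\iint\frac{\|\Delta_rF(t)\|^2}{r^2}\,dt\,dr=2\pi\int|\tau|\,\|\mathscr FF(\tau)\|^2d\tau .
$$
Here $\mathscr F$ is the unitary Fourier transform, and we used $\int|e^{i\tau r}-1|^2r^{-2}dr=2\pi|\tau|$. Spaces are complexified where needed.

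**Lemma 5.** *For every solution, $B$ has a compactly supported extension to $\mathbb R$ with $\|B\|_\infty+[B]\le C$. The constant depends only on the a priori bounds.*

*Proof.* Extend $\theta,H,B,b$ evenly and then $2T$-periodically. Then $\theta$ is bounded and Lipschitz, and $b\in H^1_{\rm loc}(\mathbb R;V')$. Let $b^k,H^k$ be the Fourier coefficients for the orthonormal exponentials on $(-T,T)$, with frequencies $\tau_k=\pi k/T$. By Parseval's identity,
$$
q(r):=\int_{-T}^T(\Delta_rB,\Delta_rH)\,dt=\sum_k|e^{i\tau_kr}-1|^2(b^k,H^k).
$$
Therefore
$$
\int_{\mathbb R}\frac{|q(r)|}{r^2}\,dr\le2\pi\sum_k|\tau_k|\,\|b^k\|_{V'}\|H^k\|_V\le4\pi\|\dot b\|_{L^2(0,T;V')}\|H\|_{L^2(0,T;V)}.
$$
Together with (5) and $|\Delta_r\theta|\le C\min(1,|r|)$, this gives $\int_{\mathbb R}\int_{-T}^T\|\Delta_rB\|^2r^{-2}\,dt\,dr\le C$.

Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,T]$. Since $\Delta_r(\chi B)=\chi\Delta_rB+B(\cdot+r)\Delta_r\chi$, the function $\chi B$ is the required extension. $\square$

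For $\lambda\ge1$ write $\|v\|_\lambda=\|e^{-\lambda t}v\|_{L^2(0,T)}$.

**Lemma 6.** *Let $\beta\in C([0,T];X)$, $h\in L^2(0,T;V)$ and $g\in L^2(0,T;Y)$ satisfy $\dot\beta+K^*Kh=K^*g$ and $\beta(0)=0$. Then*
$$
\int_0^Te^{-2\lambda t}(\beta,h)\,dt\le\frac1{4\lambda}\|g\|_\lambda^2.\tag{10}
$$
*Moreover, for $F\in L^2\cap L^\infty(\mathbb R;Y)$ with $[F]<\infty$, and with an absolute constant $C$,*
$$
\Big\|\int_0^{\,\cdot}(F,Kh)\,ds\Big\|_\lambda\le\frac C{\sqrt\lambda}\big(\|F\|_\infty+[F]\big)\big(\|\beta\|_\lambda+\|h\|_\lambda+\|g\|_\lambda\big).\tag{11}
$$

*Proof.* Let $e^{-tK^*K}$ be the contraction semigroup on $X$ of the closed form $\|K\cdot\|^2$. Its orbits $y$ satisfy $\|y(t)\|^2+2\int_0^t\|Ky\|^2=\|y(0)\|^2$.

For $t>T$ put $\beta(t)=h(t)=e^{-(t-T)K^*K}\beta(T)$ and $g(t)=0$. Extend all three functions by zero for $t<0$. The equation then holds on $\mathbb R$.

Write $\tilde v=\mathscr F(e^{-\lambda t}v)$ and $z=\lambda+i\tau$. Transforming the equation and pairing with $\tilde h$ gives, for a.e. $\tau$,
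$$
z(\tilde\beta,\tilde h)+\|K\tilde h\|^2=(\tilde g,K\tilde h).\tag{$*$}
$$
Divide by $z$ and take real parts:
$$
\operatorname{Re}(\tilde\beta,\tilde h)\le\|\tilde g\|\frac{\|K\tilde h\|}{|z|}-\lambda\frac{\|K\tilde h\|^2}{|z|^2}\le\frac{\|\tilde g\|^2}{4\lambda}.
$$
With $\rho=\int_T^\infty e^{-2\lambda t}\|h\|^2dt\ge0$, Plancherel's theorem yields
$$
\int_0^Te^{-2\lambda t}(\beta,h)\,dt+\rho\le\frac1{4\lambda}\|g\|_\lambda^2.
$$
This proves (10). It also gives $\rho\le\Lambda^2$, where $\Lambda=\|\beta\|_\lambda+\|h\|_\lambda+\|g\|_\lambda$.

Next, $(*)$ implies $\|K\tilde h\|^2\le2|z|\|\tilde\beta\|\|\tilde h\|+\|\tilde g\|^2$. Since $|z|\ge1$,
$$
\int|z|^{-1}\|K\tilde h\|^2d\tau\le\Lambda^2+2\rho\le3\Lambda^2.
$$

Take $\psi\in L^2(0,T)$ of norm one, extended by zero, and put $p(s)=\int_s^\infty e^{-\lambda(t-s)}\psi(t)\,dt$ for $s\in\mathbb R$. Then $p=0$ on $[T,\infty)$ and $|\mathscr Fp|=|\mathscr F\psi|/|z|$. Hence
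$$
\|p\|_\infty\le\lambda^{-1/2},\qquad\|p\|_2\le\lambda^{-1},\qquad[p]^2\le\pi/\lambda.
$$
Using $[pF]\le\|p\|_\infty[F]+[p]\|F\|_\infty$, we get
$$
\int|z|\,\|\mathscr F(pF)\|^2d\tau\le\lambda\|pF\|_2^2+\frac{[pF]^2}{2\pi}\le\frac C\lambda\big(\|F\|_\infty+[F]\big)^2.
$$
By Fubini and Plancherel,
$$
\int_0^T\psi(t)e^{-\lambda t}\int_0^t(F,Kh)\,ds\,dt=\int_{\mathbb R}(pF,e^{-\lambda s}Kh)\,ds=\int(\mathscr F(pF),K\tilde h)\,d\tau .
$$
Cauchy–Schwarz with the weights $|z|^{\pm1/2}$ proves (11). $\square$

**Proposition 7.** *Let two solutions have data in a fixed bounded set, at distance $\epsilon$. Their differences satisfy*
$$
\|\delta H\|_{L^2(0,T;X)}+\|\delta\theta\|_{H^1(0,T)}\le C\epsilon.\tag{12}
$$
*In particular, solutions are unique.*

*Proof.* Write $\delta H=H_1-H_2$, and so on. Constants below do not depend on $\lambda$.

Let $y=e^{-tK^*K}\delta b(0)$. Its norm in $L^2(0,T;V)$ is at most $C\epsilon$. Lemma 6 applies to
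$$
\beta=\delta b-y,\qquad h=\delta H-y,\qquad g=\delta(\omega NB)+\delta f.
$$
Put $\Sigma=\|\delta H\|_\lambda+\|\delta\theta\|_\lambda+\|\delta\omega\|_\lambda+\epsilon$. By (G) and the a priori bounds,
$$
\|\delta B\|_\lambda+\|\delta\mathcal T\|_\lambda+\|\beta\|_\lambda+\|h\|_\lambda+\|g\|_\lambda\le C\Sigma.
$$

*The angle.* Young's convolution inequality gives $\|\delta\theta\|_\lambda\le C\epsilon+\Sigma/\lambda$.

*The field.* We have $(\delta B,\delta H)=(\beta,h)+(\beta,y)+(y,\delta H)$. So (5) and (10) give
$$
\|\delta H\|_\lambda^2\le C\big(\Sigma^2/\lambda+\epsilon\Sigma+\|\delta\theta\|_\lambda^2\big).
$$

*The speed.* By (4),
$$
I\delta\omega(t)=I\delta\omega(0)+\int_0^tv\,ds-\int_0^t(NB_1,Kh)\,ds,
$$
where
$$
v=\delta M+\delta\mathcal T-(N\delta B,KH_2)-(NB_1,Ky).
$$
Cauchy–Schwarz gives $\|e^{-\lambda t}v\|_{L^1}\le C\Sigma$. Young's convolution inequality then gives $\|\int_0^\cdot v\|_\lambda\le C\lambda^{-1/2}\Sigma$. The last integral obeys the same bound, by Lemma 5 and (11) with $F=NB_1$. Thus
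$$
\|\delta\omega\|_\lambda\le C\epsilon+C\lambda^{-1/2}\Sigma.
$$

Since $\epsilon\le\Sigma$, the three estimates give $\Sigma^2\le C\Sigma^2/\lambda+C\epsilon\Sigma$. For a fixed large $\lambda$ we obtain $\Sigma\le C\epsilon$, which is (12). $\square$

## 5. Existence and continuous dependence

**Approximation.** Choose increasing finite-dimensional subspaces $V^k$ with dense union in $V$, and $H_{0k}\in V^k$ with $H_{0k}\to H_0$ in $X$. Let $\Pi_k$ be the $V$-orthogonal projection onto $V^k$.

With $K$ replaced by $K|_{V^k}$, system (4) is an ordinary differential equation for $(b,\theta,\omega)$. Its vector field is locally Lipschitz and its forcing is integrable. By Lemma 4, the solution $(H_k,\theta_k)$ exists on $[0,T]$ and obeys the a priori bounds uniformly in $k$.

The $\omega_k$ are equicontinuous. Along a subsequence, $\theta_k\to\theta$ in $C^1$, and $H_k\to H$ weakly in $L^2(0,T;V)$ and weakly-$*$ in $L^\infty(0,T;X)$. Put $B_k=\mathcal B(\theta_k,H_k)$ and $B=\mathcal B(\theta,H)$.

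**Strong convergence.** Let $h_k=H_k-\Pi_kH$, so that $h_k\rightharpoonup0$ in $L^2(0,T;V)$. Let $g_k=\omega_kN(B_k-B)$. Define $\beta_k(t)\in V^k$ and $r_k(t)\in V'$ by
$$
(\beta_k(t),\phi)=\int_0^t(g_k-Kh_k,K\phi)\,ds\qquad(\phi\in V^k),
$$
$$
\langle r_k(t),\phi\rangle=(B_k(0)-B(t),\phi)+\int_0^t(\omega_kNB+f-K\Pi_kH,K\phi)\,ds\qquad(\phi\in V).
$$
The integrated approximate equation reads
$$
(B_k-B,\phi)=(\beta_k,\phi)+\langle r_k,\phi\rangle\qquad(\phi\in V^k).
$$
The sequence $r_k$ converges strongly in $L^2(0,T;V')$, so $\int_0^T e^{-2\lambda t}\langle r_k,h_k\rangle\,dt\to0$. Take $\phi=h_k(t)$ and apply (10) for $K|_{V^k}$. Since $\Pi_kH\to H$ in $L^2(0,T;V)$,
$$
\int_0^Te^{-2\lambda t}(B_k-B,H_k-H)\,dt\le\frac C\lambda\|B_k-B\|_\lambda^2+o(1).
$$
For $\lambda$ large, (5) now shows that $H_k\to H$ and $B_k\to B$ in $L^2(0,T;\mathsf H)$.

It follows that $\mathcal T(\theta_k,H_k)\to\mathcal T(\theta,H)$ in $L^2(0,T)$, and $(NB_k,KH_k)\rightharpoonup(NB,KH)$ in $L^1(0,T)$. Passing to the limit in the integrated equations gives a solution of (4).

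**Continuous dependence.** Now let $(H_k,\theta_k)$ be solutions of (4) whose data converge to those of $(H,\theta)$. By (12) and the a priori bounds:

- $H_k\rightharpoonup H$ in $L^2(0,T;V)$;
- $\theta_k\to\theta$ in $C^1[0,T]$;
- $b_k\to b$ in $C([0,T];V')$, with $b_k$ uniformly bounded in $X$.

The set $H([0,T])$ is compact in $X$, so $(H(t),b_k(t)-b(t))\to0$ uniformly. By (6),
$$
\mathcal W_k(t)-\mathcal W(t)\ge c\|H_k(t)-H(t)\|^2-o(1)
$$
uniformly in $t$. For fixed $v\in L^2(0,T;Y)$, the integrals $\int_0^t(K(H_k-H),v)$ tend to zero uniformly in $t$. Subtracting the integrated identities (7) therefore gives
$$
\mathcal W_k(t)-\mathcal W(t)+\int_0^t\|K(H_k-H)\|^2\to0
$$
uniformly in $t$. Hence $H_k\to H$ in $C([0,T];X)\cap L^2(0,T;V)$. This proves Theorem 3. $\square$

## 6. Proof of Theorem 1

Take $\mathsf H=L^2$, $V=V_0$, $Y=L^2(D\cup\Omega_e)^3\times L^2(\partial\Omega)^3$, and
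$$
KH=(\sigma^{-1/2}\operatorname{curl}H,\ \zeta^{1/2}H\times n),\qquad f=(\sigma^{-1/2}j,0).
$$
The graph norm of $K$ is equivalent to the norm of $\mathcal V$, so $K$ is closed.

The first equation of (4), with its initial condition, is equivalent to
$$
\int_0^T\big[-(B,\dot\psi)+(KH-\omega NB-f,K\psi)\big]dt=(B_0,\psi(0))\tag{13}
$$
for all $\psi\in H^1(0,T;L^2)\cap L^2(0,T;V)$ with $\psi(T)=0$. In one direction, use products $\rho(t)\phi$. In the other, reflect and mollify $\psi$ in time and integrate by parts.

### Model (F)

Take $\mathcal G(H)=\int G(x,H)$ and $NB=(\mathbf 1_D\,\sigma^{1/2}(w\times B),0)$. Then (G) holds with $\mathcal T=0$. Equation (13) is (3), and $-(NB,KH)$ is the torque (1).

### Models (L) and (M)

**Step 1: fixing the geometry.** The field $\xi=\eta w$ is divergence free. Its flow $\Phi_\theta(x)=R_{\theta\eta(x)}x$ preserves volume, equals $R_\theta$ near $S$, and is the identity off $U$. With $F_\theta=\mathrm d\Phi_\theta$, put
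$$
\hat H=\Phi_\theta^*H:=F_\theta^\top(H\circ\Phi_\theta),\qquad \hat B=F_\theta^{-1}(B\circ\Phi_\theta).
$$
Then $\operatorname{curl}\hat H=F_\theta^{-1}(\operatorname{curl}H)\circ\Phi_\theta$. So $\Phi_\theta^*$ is a strongly continuous group on $L^2$ and on $\mathcal V$. It maps $V_\theta$ onto $V_0$ and $\nabla H_0^1$ onto itself. Also
$$
(\hat B,\Phi_\theta^*\varphi)=(B,\varphi),\qquad a_0(\hat H,\Phi_\theta^*\varphi)=a_\theta(H,\varphi).
$$
In particular, $\hat B$ is solenoidal exactly when $B$ is.

Take $N=0$ and
$$
\mathcal G(\theta,\hat H)=\int G_\theta(x,\Phi_{-\theta}^*\hat H)\,dx=\int G_\theta(\Phi_\theta x,F_\theta^{-\top}\hat H)\,dx.
$$
Off $U$, and in (M) also on $S$, the last integrand equals $G(x,\hat H)$. Elsewhere it is the quadratic form with matrix $\frac12F_\theta^{-1}(\mu\circ\Phi_\theta)F_\theta^{-\top}$, where $\mu=\mu_0$ in (M). This matrix is $C^2$ in $\theta$ with values in $L^\infty$, and it is uniformly positive definite for bounded $\theta$.

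Hence (G) holds. Moreover $\mathcal B(\theta,\hat H)=\hat B$, and $\mathcal W$ is the magnetic energy of Theorem 1.

**Step 2: transport modulo gradients.** Let $\vartheta$ be a $C^1$ function of $t$, and let $\varphi$ be $H^1$ in time with values in $L^2$ and $L^2$ in time with values in $\mathcal V$. We claim that
$$
\Phi_{\vartheta(t)}^*\varphi(t)=\Phi_{\vartheta(t_0)}^*\varphi(t_0)+\int_{t_0}^t\Phi_\vartheta^*\big(\dot\varphi+\dot\vartheta\,\operatorname{curl}\varphi\times\xi\big)ds+\nabla p(t),\tag{14}
$$
where $p(t)=\int_{t_0}^t\dot\vartheta\,(\xi\cdot\varphi)\circ\Phi_\vartheta\,ds$ is continuous with values in $H_0^1(\Omega)$.

For $\varphi$ smooth in $x$, (14) is Cartan's formula $\mathcal L_\xi\varphi=\operatorname{curl}\varphi\times\xi+\nabla(\xi\cdot\varphi)$. Interior mollification in $x$ gives (14) in distributions in general. All terms other than $\nabla p$ are continuous in $L^2$, and $p$ is supported in $\operatorname{supp}\eta$. This proves the claim.

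**Step 3: equivalence of (3) and (13).** Here (13) is understood for $\hat H,\hat B$. In either formulation, the test functions $\rho(t)\nabla p$ with $p\in H_0^1$ show that $\operatorname{div}B(t)=\operatorname{div}\hat B(t)=0$.

Let $\varphi$ be a test function for (3). Formula (14), with $\vartheta=\theta$ and $t_0=T$, produces a test function $\psi$ for (13) with
$$
\psi-\Phi_\theta^*\varphi\in\nabla H_0^1,\qquad\dot\psi=\Phi_\theta^*(\dot\varphi+\omega\operatorname{curl}\varphi\times\xi).\tag{15}
$$
Conversely, given $\psi$, formula (14) with $\vartheta=-\theta$ produces a test function $\varphi$ satisfying (15). Here we use $\Phi_{-\theta}^*(\operatorname{curl}\psi\times\xi)=\operatorname{curl}\varphi\times\xi$. This holds because $\operatorname{curl}\psi\times\xi$ vanishes off $D$, and $\Phi_\theta=R_\theta$ on $D$.

Under (15), we have $a_0(\hat H,\psi)=a_\theta(H,\varphi)$ and $(\hat B_0,\psi(0))=(B_0,\varphi(0))$. The source terms agree, and
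$$
(\hat B,\dot\psi)=(B,\dot\varphi)+\omega\int_{D_\theta}(w\times B)\cdot\operatorname{curl}\varphi.
$$
So (3) and (13) are equivalent.

**Step 4: the torque.** In (M), we have $\partial_\theta F_\theta^{-\top}=-(\mathrm d\xi\circ\Phi_\theta)^\top F_\theta^{-\top}$. Since $\mathrm dw$ is skew,
$$
\mathcal T=-\mu_0\int_{U\setminus S}H\cdot(\mathrm d\xi)H=-\mu_0\int_{U\setminus S}(H\cdot w)(H\cdot\nabla\eta),
$$
which is (2).

Now suppose $G_\theta=G$ for all $\theta$, as in (L). Let $H\in V_\theta$ and $\operatorname{div}B=0$. Convexity, and (14) with $\varphi\equiv H$ and $\vartheta(s)=-s$, give
$$
\mathcal G(\theta+\alpha,\hat H)-\mathcal G(\theta,\hat H)\ge(B,\Phi_{-\alpha}^*H-H)=\alpha\,(B,\xi\times\operatorname{curl}H)+o(\alpha).
$$
Both signs of $\alpha$ are allowed. Hence $\mathcal T=(B,\xi\times\operatorname{curl}H)$, which is (1).

### Conclusion

In all three models, weak solutions correspond exactly to solutions of (4). Theorem 3, Lemma 4 and the strong continuity of $\Phi_\theta^*$ give existence, uniqueness, (i) and (iii). The density $B\cdot H-G_\theta$ is comparable to $|H|^2$, uniformly in $x$ and $\theta$, so (8) gives (ii). $\square$

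## 7. Proof of Theorem 2

**A Poincaré inequality.** We use Costabel's theorem [14], [15, Thm. 3.47]. On a bounded Lipschitz domain, the fields with $u,\operatorname{curl}u,\operatorname{div}u\in L^2$ and with either tangential or normal trace in $L^2(\partial\Omega)$ embed continuously in $H^{1/2}(\Omega)^3$.

Elements of $\mathcal V$ that are $L^2$-orthogonal to $Z$ are solenoidal. If $\zeta\equiv0$, their normal trace vanishes. If $\inf\zeta>0$, their tangential trace is in $L^2$. In both cases $\mathcal V\cap Z^\perp$ embeds compactly in $L^2$. The usual contradiction argument gives
$$
\operatorname{dist}_{L^2}(u,Z)\le C\big(\|\operatorname{curl}u\|+\|\zeta^{1/2}u\times n\|\big)\qquad(u\in\mathcal V).\tag{16}
$$

**Relative energy.** Put $h=H-H_*$, $\beta=B-B_*$ and $d=a_\theta(h,h)^{1/2}$. For every $\theta$ we have $H_*\in V_\theta$ and $a_\theta(H_*,\varphi)=\int\sigma^{-1}j\cdot\operatorname{curl}\varphi$. So for $\varphi\in C^1([0,T];\mathcal V)$ with $\varphi(t)\in V_{\theta(t)}$, equation (3) gives
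$$
\frac d{dt}(\beta,\varphi)=(\beta,\dot\varphi)-a_\theta(h,\varphi)+\omega\int_{D_\theta}(w\times B)\cdot\operatorname{curl}\varphi.\tag{17}
$$
Constant $\varphi\in Z$ shows that $\beta(t)\perp Z$. By monotonicity and (16),
$$
c\|h\|^2\le(\beta,h)\le\|\beta\|\operatorname{dist}(h,Z)\le C\|h\|\,d.
$$
Hence
$$
\|h\|+\|\beta\|\le Cd.\tag{18}
$$

Define
$$
\mathcal F=\tfrac I2\omega^2+\int_\Omega\big[G(x,H_*)-G(x,H)+B\cdot h\big].
$$
This is comparable to $Q$, and it differs from $\mathcal E-(\beta,H_*)$ by a constant. The energy equality gives $\dot{\mathcal E}=-a_\theta(h,H)$. Since $\operatorname{curl}H_*=0$ on $D_\theta$, (17) gives $\frac d{dt}(\beta,H_*)=-a_\theta(h,H_*)$. Therefore
$$
\dot{\mathcal F}=-d^2.\tag{19}
$$

**Proof of (a).** By de Rham's theorem, for each angle $\alpha$ there is a solenoidal $J_\alpha\in C_c^\infty(D_\alpha)^3$ with $\int(w\times B_*)\cdot J_\alpha=1$. Its Biot–Savart field is smooth and has curl $J_\alpha$. The support of $J_\alpha$ lies in $D_\theta$ for all $\theta$ near $\alpha$. A finite partition of unity on the circle thus gives a smooth periodic family $\phi_\theta\in V_\theta$ with
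$$
\int_{D_\theta}(w\times B_*)\cdot\operatorname{curl}\phi_\theta=1.
$$

Let $m=(\beta,\phi_{\theta(t)})$. Then $|\omega m|\le C\mathcal F$. From (17), (18) and (1),
$$
|m|\le Cd,\qquad|\dot m-\omega|\le C(1+|\omega|)d,\qquad|\dot\omega|\le C(1+\|h\|)d.
$$
Young's inequality gives
$$
\frac d{dt}(\omega m)\ge\tfrac12\omega^2-C(1+\mathcal F)d^2.
$$
Set $\Psi=\mathcal F+\mathcal F^2-\kappa\omega m$, with $\kappa>0$ small and independent of the solution. Then $\Psi$ is comparable to $\mathcal F+\mathcal F^2$. By (18) and (19),
$$
\dot\Psi\le-(1+2\mathcal F)d^2-\tfrac\kappa2\omega^2+C\kappa(1+\mathcal F)d^2\le-c\mathcal F\le-\frac{\gamma\Psi}{1+\sqrt\Psi}.
$$
This means $\frac d{dt}(\Psi e^{2\sqrt\Psi})\le-\gamma\Psi e^{2\sqrt\Psi}$. Hence $\Psi(t)\le\Psi(0)e^{2\sqrt{\Psi(0)}-\gamma t}$. Since $cQ\le\Psi\le CQ(1+Q)$, part (a) follows.

**Proof of (b).** Write $w\times B_*=\nabla p$ on $D_\theta$. The set $D_\theta$ is Lipschitz and separated from $\Omega_e$. So $p$ extends to an element of $H_0^1(\Omega)$ vanishing on $\Omega_e$. For $\varphi\in V_\theta$,
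$$
\int_{D_\theta}(w\times B_*)\cdot\operatorname{curl}\varphi=\int_\Omega\nabla p\cdot\operatorname{curl}\varphi=0.
$$
Thus $H\equiv H_*$ satisfies (3), with initial flux $B_*$, for every motion. Its torque (1) vanishes because $\operatorname{curl}H_*=0$ on $D_\theta$.

**Proof of (c).** In (F), $D_\theta$ does not depend on $\theta$, so there is nothing to prove.

In (L), $\operatorname{div}B_*=0$ because $\nabla H_0^1\subset Z$. If $\mu$ is a constant scalar on $U$, then $B_*$ is also curl free there, hence real analytic.

Suppose $w\times B_*$ is a gradient on one $D_\alpha$. Then
$$
\operatorname{curl}(w\times B_*)=(B_*\cdot\nabla)w-(w\cdot\nabla)B_*
$$
vanishes on $D_\alpha$, and therefore on every component of $U$ that meets $D_\alpha$. These components are rotation invariant and together contain every $D_\theta$. On them, the equation says $B_*(R_\theta x)=R_\theta B_*(x)$, so $B_*$ is axisymmetric. Rotating the potential shows that $w\times B_*$ is a gradient on every $D_\theta$. $\square$
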